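# Quarkonia in Hamiltonian Light-Front QCD with Linear Confinement and Exact Rotational Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** At second order in the coupling, the similarity renormalization group gives light-front QCD a confining potential that is logarithmic and depends on the orientation of the light front. We construct a similarity transformation that removes both features at the same order. The resulting quark–antiquark mass operator and its one-gluon vertex are band diagonal and boost invariant, and they commute with the free angular momentum at all quark velocities. The heavy-quark potential is found in closed form. It keeps the known short-distance behavior and rises linearly, with string tension $C_F\alpha K^2/2$, where $K$ is the cutoff on the gluon energy. No bounded form factor on the canonical vertex can give rotationally invariant confinement.

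PACS numbers: 12.38.Lg, 11.10.Gh, 12.39.Pn

Constituent models describe heavy mesons well, and it is a long-standing goal to obtain their Hamiltonian from QCD. The light-front approach [1] does this in two steps. A similarity transformation [2] first removes the couplings between states of very different free energy. The valence block of the new Hamiltonian is then diagonalized, and the remaining gluon emission is treated as a perturbation.

Perry found that the valence block already confines at ${\cal O}(g^2)$ [3], and Brisudová, Perry and Wilson (BPW) applied it to charmonium and bottomonium [4,5]. Their potential has two defects. It grows only logarithmically, and it is not rotationally invariant. They kept its angular average and found corrections of about 10% for excited states.

Both defects persist in later work. A gluon mass ansatz gives an isotropic oscillator at short distances [6], but the potential is again logarithmic and anisotropic at long distances [7]. The second-order Hamiltonian now known in all Fock sectors [8] uses the same kind of vertex form factor. An isotropic $1/q^4$ interaction was obtained in Ref. [9], but it requires a running gluon mass in the energy denominators and a separate infrared scale that sets the string tension.

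In this letter we remove both defects, strictly at second order and with massless gluons. For every $K>0$ we construct a similarity transformation with the following properties, which refer to the color singlet $q\bar q$ block through ${\cal O}(g^2)$ and to its ${\cal O}(g)$ coupling to $q\bar qg$.

(i) These blocks respect all kinematic light-front symmetries and commute with the free angular momentum. No nonrelativistic approximation is involved.

(ii) They connect only states whose free masses differ by at most $2K$.

(iii) The generator has no divergence from small energy denominators.

(iv) For heavy quarks the potential is $-C_F\alpha/r+V_{\rm conf}(r)$. With a sharp cutoff, $\sigma r-8C_F\alpha K/\pi\le V_{\rm conf}(r)\le\sigma r$ for all $r$, where $\sigma=C_F\alpha K^2/2$.

We will see that the logarithm is the energy of two flux lines that run from the quarks to infinity along the light front. We replace them by one line that joins the quarks. Straight flux lines are familiar from equal-time electrodynamics, through the work of Dirac [10] and the Power–Zienau–Woolley transformation [11]. The energy of a regulated line, including its cancellation of the Coulomb tail, is known there (see [12]). What is new is that such a line can be reached from the canonical light-front QCD Hamiltonian by a transformation with properties (i)–(iii).

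Let $a^\pm=a^0\pm a^z$, and let $n$ be the null vector with $n\cdot a=a^+$. We work with the mass-squared operator ${\cal H}=P^+P^--P_\perp^2$. In each Fock sector we apply the light-front boost that makes the free three-momenta sum to zero, and we convert helicities to ordinary spins by Melosh rotations.

A $q\bar q$ state is then a function $\psi({\bf p})$, with measure $d^3p/(2\pi)^3$. A $q\bar qg$ state has quark momenta ${\bf p}_{1,2}=\pm{\bf p}-{\bf k}/2$ and a gluon of momentum ${\bf k}$, energy $\omega=|{\bf k}|$ and polarization ${\bf e}\perp{\bf k}$. Its measure is $d^3p\,d^3k/[(2\pi)^62\omega]$. With $E({\bf p})=\sqrt{M^2+{\bf p}^2}$, the free mass ${\cal M}_0$ takes the values

$$
{\cal M}_2=2E({\bf p}),\qquad {\cal M}_3=E({\bf p}-{\bf k}/2)+E({\bf p}+{\bf k}/2)+\omega . \tag{1}
$$

Any kernel that depends only on these variables respects the kinematic symmetries, and the free angular momentum acts on them by ordinary rotations [13]. Operator statements below hold order by order in $g$, on smooth wave functions of compact support.

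At first order a singlet pair couples only to $q\bar qg$, with color factor $\sqrt{C_F}$. We set $\bar g^2=g^2C_F=4\pi C_F\alpha$ and write the relevant part of the canonical Hamiltonian as

$$
{\cal H}={\cal M}_0^2+\bar g\,(v+v^\dagger)+\bar g^2w . \tag{2}
$$

Here $v$ emits a gluon, and $w$ contains instantaneous exchange and the mass counterterm. Ultraviolet and small-$k^+$ regulators are applied alike to instantaneous and dynamical gluons, and are removed at the end.

Define the emission amplitude $Y$ by $v={\cal M}_3^2Y-Y{\cal M}_2^2$. For a wave function $\phi$ in the usual invariant normalization, the light-front rules [14] give

$$
Y\phi=\frac{\bar u(p_1)\,\gamma\!\cdot\!\varepsilon^*\,u(p_1')}{2\,p_1\cdot k}\,\phi(p_1',p_2)-(1\leftrightarrow2),
\qquad p_1'=p_1+k-n\,\frac{p_1\cdot k}{p_1^++k^+}. \tag{3}
$$

We first need the behavior of $Y$ for soft gluons. The light-front polarization vector is $\varepsilon=(0,{\bf e})-k\,e_z/k^+$. The Dirac equation gives $\bar u(p_1)\gamma\!\cdot\!k\,u(p_1')=2\,p_1\!\cdot\!k\,(p_1^+/p_1'^+)^{1/2}$, diagonal in helicity. The second term of $\varepsilon$ therefore contributes

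$$
-\frac{e_z^*}{k^+}\left[\sqrt{p_1^+/p_1'^+}\;\phi(p_1',p_2)-\sqrt{p_2^+/p_2'^+}\;\phi(p_1,p_2')\right]. \tag{4}
$$

The two terms in the bracket coincide when ${\bf q}\equiv({\bf k}_\perp,k^+)$ vanishes, so the bracket is ${\cal O}(|{\bf q}|)$. We also have ${\bf q}^2=2\omega k^+$ and $|e_z|^2\le k_\perp^2/\omega^2\le2k^+/\omega$. Hence $|e_z||{\bf q}|/k^+\le2$, and (4) is bounded uniformly in the direction of ${\bf k}$.

In the contribution of $(0,{\bf e})$, the denominators $p_i\cdot k$ are bounded below by a constant times $\omega$, while $p_i'-p_i={\cal O}(\omega)$. The Melosh rotations and normalization factors of the two sectors also agree up to ${\cal O}(\omega)$. It follows that for $\omega\le K$

$$
Y\psi=A\,\psi({\bf p})+{\cal O}(1),\qquad
A=\frac{{\bf e}^*\!\cdot{\bf p}_2}{p_2\cdot k}-\frac{{\bf e}^*\!\cdot{\bf p}_1}{p_1\cdot k}. \tag{5}
$$

The only infrared singular part of $Y$ is thus the classical soft factor $A$, which is rotationally covariant.

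The dependence on the light front lies in the bounded remainder. When $M\to\infty$ at fixed momenta, only (4) survives. In terms of the separation ${\bf r}=i\nabla_{\bf p}$ it becomes

$$
Y\to\frac{2ie_z^*}{k^+}\sin\frac{{\bf q}\cdot{\bf r}}{2}
=i\int_\Gamma d{\bf l}\cdot{\bf e}^*\,e^{i(\omega t-{\bf k}\cdot{\bf l})}. \tag{6}
$$

The path $\Gamma$ leaves the antiquark along $n$, goes to infinity, and returns along $n$ to the quark. To check the last equality, note that the quarks sit at $(t,{\bf l})=\pm(-z,{\bf r})/2$ and that $\int_0^\infty d\lambda\,e^{ik^+\lambda}=i/k^+$.

The usual similarity transformation leaves the low-energy part of (6) in the Hamiltonian. Equation (5) shows that this is not required, since only $A$ must be kept to avoid small denominators. We therefore change the path. An equal-time path that is assigned covariantly to ${\bf r}$ is unchanged by rotations about ${\bf r}$, so it lies on the axis. Retraced pieces cancel, and the straight segment is the only choice. It gives

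$$
G=i\,{\bf e}^*\!\cdot{\bf r}\int_{-1/2}^{1/2}ds\,e^{-is{\bf k}\cdot{\bf r}},\qquad
G\psi=-\int_{-1/2}^{1/2}ds\;{\bf e}^*\!\cdot\nabla\psi({\bf p}+s{\bf k}). \tag{7}
$$

The normalization is the same as in (6), because the line carries the charge of the quark. The amplitude that we leave in the Hamiltonian is

$$
X=f(\omega)\,(A+G), \tag{8}
$$

where $0\le f\le1$, $f=1$ near $\omega=0$, and $f=0$ for $\omega>K$. A sharp cutoff means $f=\theta(K-\omega)$.

The effective Hamiltonian is ${\cal H}_{\rm eff}=U^\dagger{\cal H}U$, with

$$
U=e^{-\bar g(Y-Y^\dagger)}\;e^{\bar g^2Z}\;e^{\bar g(X-X^\dagger)} . \tag{9}
$$

The anti-Hermitian operator $Z$ acts within the $q\bar q$ sector and is defined below. All other blocks may be transformed in the usual way, since they do not affect the two blocks under study at the stated orders.

The first factor in (9) cancels the vertex and changes $w$ into

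$$
W_1=w-\tfrac12\,(v^\dagger Y+Y^\dagger v). \tag{10}
$$

As in Refs. [4,7], the mass counterterm is chosen to cancel the full second-order self-energy, so $W_1$ has no one-body part.

For the two-body part, let $j_{1,2}$ be the quark and antiquark currents, and let $-Q_{1,2}^2$ be the squared four-momentum transfers on the two lines. Current conservation reduces the polarization sum to $-j_1\!\cdot\! j_2+j_1^+j_2^+(Q_1^2+Q_2^2)/2k^{+2}$. This is multiplied by $(Q_1^{-2}+Q_2^{-2})/2$ and added to the instantaneous term $-j_1^+j_2^+/k^{+2}$. Using $|Q_1^2-Q_2^2|/k^+=|{\cal M}_2^2-{\cal M}_2'^2|/P^+$, we find

$$
W_1({\bf p},{\bf p}')=-\frac{1}{\sqrt{EE'}}\left[j_1\!\cdot\! j_2\,\frac{Q_1^2+Q_2^2}{2Q_1^2Q_2^2}
-j_1^+j_2^+\,\frac{({\cal M}_2^2-{\cal M}_2'^2)^2}{4P^{+2}Q_1^2Q_2^2}\right]. \tag{11}
$$

No $1/k^+$ singularity remains. For $|{\bf p}|=|{\bf p}'|$ this is the Feynman amplitude, and so it agrees there with the rotationally invariant kernel

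$$
W({\bf p},{\bf p}')=-\frac{F({\cal M}_2-{\cal M}_2')}{\sqrt{EE'}}\;\frac{\tilde j_1\cdot\tilde j_2}{|{\bf p}-{\bf p}'|^2}. \tag{12}
$$

The currents $\tilde j_{1,2}$ are built from spinors with momenta $\pm{\bf p}$ and $\pm{\bf p}'$. The function $F$ is smooth and even, equals 1 near zero, and vanishes outside $[-2K,2K]$.

The second factor in (9) replaces $W_1$ by $W$ if we take

$$
Z=\frac{W-W_1}{{\cal M}_2^2-{\cal M}_2'^2}. \tag{13}
$$

This step extends to all velocities the use of a unitary change of basis to restore rotational symmetry in the QED fine structure [15].

We must check that the denominator in (13) is harmless. Put ${\bf d}={\bf p}-{\bf p}'$ and $\bar{\bf p}=({\bf p}+{\bf p}')/2$, so that the denominator is $8\,\bar{\bf p}\cdot{\bf d}$. In the usual Jacobi variables,

$$
Q_1^2=\frac{(x'\kappa_\perp-x\kappa_\perp')^2+M^2(x-x')^2}{xx'},
$$

and $Q_2^2$ follows from $x\to1-x$, $x'\to1-x'$. Each $Q_i^2$ is thus ${\bf d}^2$ times a smooth positive function of $(\bar{\bf p},|{\bf d}|,\hat{\bf d})$.

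Hence ${\bf d}^2(W-W_1)$ is smooth in these variables. It vanishes when $\bar{\bf p}\cdot\hat{\bf d}=0$, so it equals $\bar{\bf p}\cdot\hat{\bf d}$ times a smooth function. Therefore $Z$ is $|{\bf d}|^{-3}$ times a smooth function. At $|{\bf d}|=0$ that function is odd in $\hat{\bf d}$, because the leading terms of (11) and (12) are even. The kernel $Z$ exists as a principal value and has no pole on the energy shell.

The third factor in (9) produces the effective vertex $\bar gv'$ and the valence block:

$$
v'={\cal M}_3^2X-X{\cal M}_2^2,\qquad
{\cal H}_{q\bar q}={\cal M}_2^2+\bar g^2W+\frac{\bar g^2}{2}\left(X^\dagger v'+v'^\dagger X\right). \tag{14}
$$

For soft gluons $X={\cal O}(1/\omega)$ and $v'={\cal O}(1)$. The last term therefore converges with the measure $d^3k/\omega$.

Property (i) is now evident, since (8), (12) and (14) contain no reference to $n$ or to the total momentum. The eigenstates of ${\cal H}_{q\bar q}$ form exactly degenerate angular momentum multiplets, for any $M$, $\alpha$ and $K$.

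For (ii), observe that $X$ connects $({\bf p},{\bf k})$ only to relative momenta ${\bf p}+s{\bf k}$ with $|s|\le1/2$. Since $|\nabla E|<1$,

$$
|{\cal M}_3-\omega-{\cal M}_2|\le(\tfrac12+s)\,\omega+(\tfrac12-s)\,\omega=\omega .
$$

Thus $0\le{\cal M}_3-{\cal M}_2\le2K$ on the support of $v'$. The last term of (14) then changes ${\cal M}_2$ by at most $2K$, and so does $W$.

For (iii), combine the factors of (9) into one exponential. The first-order generator is built from $B=Y-X$. By (5) and (7), $B\psi$ is bounded for $\omega\le K$. For $\omega>K$ it is the usual generator, whose denominators stay away from zero. The second-order generator in the valence block is $Z+\frac12(B^\dagger X-X^\dagger B)$, and it is infrared finite because $\int d^3k/\omega^2$ converges at the origin.

We next make the nonrelativistic reduction of Ref. [4], taking $M$ large at fixed ${\bf p}$ and $K$. Then $A={\cal O}(1/M\omega)$, $v'=4M\omega fG+{\cal O}(1)$, and $W\to-4M/{\bf d}^2$. Writing ${\cal H}_{q\bar q}=4M^2+4MH_0$ and keeping the kinetic energy and the leading interactions, we obtain

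$$
H_0=\frac{{\bf p}^2}{M}-\frac{C_F\alpha}{r}+V_{\rm conf}(r),\qquad
V_{\rm conf}=\frac{\bar g^2}{2}\int\!\frac{d^3k}{(2\pi)^3}\,f^2\sum_{\bf e}|G|^2 . \tag{15}
$$

With $y=\hat{\bf k}\cdot\hat{\bf r}$, the polarization sum is $2(y^{-2}-1)(1-\cos\omega ry)/\omega^2$. Therefore

$$
V_{\rm conf}(r)=\frac{2C_F\alpha}{\pi}\int_0^\infty d\omega\,f^2\,\Phi(\omega r),
$$

$$
\Phi(x)=\int_0^1dy\,\Big(\frac1{y^2}-1\Big)(1-\cos xy)=x\,{\rm Si}(x)+\cos x+\frac{\sin x}{x}-2 . \tag{16}
$$

Since $\int_0^\infty dy\,(1-\cos xy)/y^2=\pi x/2$, we have

$$
\frac{\pi x}{2}-\Phi(x)=\int_0^\infty dy\,\min(1,y^{-2})\,(1-\cos xy),
$$

which lies between 0 and 4. This gives

$$
\sigma r-\frac{8C_F\alpha}{\pi}\int_0^\infty d\omega\,f^2\;\le\;V_{\rm conf}(r)\;\le\;\sigma r,\qquad
\sigma=C_F\alpha\int_0^\infty d\omega\,\omega f^2, \tag{17}
$$

and proves (iv). For a sharp cutoff the remaining integral in (16) is elementary. With $R=Kr$,

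$$
V_{\rm conf}(r)=\frac{C_F\alpha K}{\pi}\left[\Big(R+\frac2R\Big){\rm Si}(R)+\frac{\sin R}{R}+\cos R-4\right]. \tag{18}
$$

It is instructive to recover the earlier result. Use (6) in place of $G$ in (15), with a sharp cutoff. The relations $\sum|e_z|^2=q_\perp^2/\omega^2$, $d^3k/\omega=d^3q/q_z$ and $\omega={\bf q}^2/2q_z$ give, after the integrand is extended evenly to $q_z<0$,

$$
V_{\rm BPW}({\bf r})=\bar g^2\int\!\frac{d^3q}{(2\pi)^3}\;\theta\Big(2K-\frac{{\bf q}^2}{|q_z|}\Big)\frac{q_\perp^2}{{\bf q}^2q_z^2}\,(1-\cos{\bf q}\cdot{\bf r}). \tag{19}
$$

This is the potential of Refs. [4,5], with their cutoff ${\cal L}=2K$. At short distances (18) equals $2C_F\alpha K^3r^2/9\pi=C_F\alpha{\cal L}^3r^2/36\pi$, which is exactly the leading term of the BPW potential. The change of path therefore preserves the one part of the old potential that was already isotropic.

Our vertex depends on the positions of both quarks, and this cannot be avoided. Suppose the retained amplitude were a sum of one-body terms. In the static limit, translation invariance and charge conjugation give it the form $a_{\bf e}({\bf k})(e^{-i{\bf q}\cdot{\bf r}/2}-e^{i{\bf q}\cdot{\bf r}/2})$. The confining potential is then $\int d^3q\,\rho({\bf q})(1-\cos{\bf q}\cdot{\bf r})$, with $\rho$ even and nonnegative. A Fourier transform shows that the potential is isotropic only if $\rho$ is constant on spheres.

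There are two cases. If the vertex vanishes outside a finite band, then $\rho=0$ for ${\bf q}^2>2K|q_z|$, a region that includes a neighborhood of the equator of every sphere. If the vertex is the canonical one times any bounded form factor, Gaussian or otherwise, then $\rho\le{\rm const}\cdot q_\perp^2/({\bf q}^2q_z^2)$, which tends to zero at the poles. In both cases isotropy forces $\rho=0$, and confinement is lost.

We now turn to the spectrum of $H_0$. It is discrete by (17). With a sharp cutoff, the min–max principle places each level at most $8C_F\alpha K/\pi$ below the corresponding level of the Cornell potential $-C_F\alpha/r+\sigma r$, and never above it.

The order of the levels is also fixed. In this paragraph $j_l$ denotes a spherical Bessel function. From (16), $\Phi'={\rm Si}-j_1$ and $\Phi''=2j_1/x$, so

$$
\Phi''+\frac{2\Phi'}{x}=\frac{2\,{\rm Si}(x)}{x}>0,\qquad
\Phi'-x\Phi''={\rm Si}(x)-3j_1(x)=2\int_0^xj_2>0 . \tag{20}
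$$

The last inequality holds for $x\le5$ because $j_2>0$ there, and for $x>5$ because $3|j_1|<0.72<{\rm Si}(x)$. The full potential $V$ thus satisfies $\nabla^2V>0$ and $(V'/r)'<0$ for $r>0$. By the theorems of Baumgartner, Grosse and Martin [16], these two conditions imply $E(n,l+1)<E(n+1,l)$ and $E(n+1,l)<E(n,l+2)$ respectively, where $n$ counts radial nodes. The observed order $1S<1P<2S<1D$ therefore holds for all values of the parameters.

To indicate the scale, we use the BPW parameters. They quote $c\equiv MC_F\alpha/{\cal L}=0.6$, $M=1.5$ GeV and $\alpha=0.5$ for charmonium, which give $\sigma=C_F\alpha{\cal L}^2/8=0.23\ {\rm GeV}^2$. Their bottomonium values give $0.44\ {\rm GeV}^2$. The phenomenological tension is about $0.2\ {\rm GeV}^2$. These parameters were fitted to a different potential, and we have not refitted them.

The amplitude (8) is independent of spin, so all spin dependence comes from $W$, which at order $1/M^2$ has the Breit–Fermi form. There is one natural refinement. The ends of the line can be placed on the covariant centers of the quarks [17] rather than on their Newton–Wigner positions. To leading order this shifts ${\bf r}$ by $\boldsymbol\xi={\bf S}\times{\bf p}/2M^2$, where ${\bf S}={\bf S}_1+{\bf S}_2$.

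Accordingly we add $\delta G=\frac12\{\xi_i,\partial_iG\}$ to $G$. The proofs of (i)–(iii) are unchanged, because $\delta G$ is covariant, is regular at $\omega=0$, and has the same support as $G$. At order $1/M^2$ the integrand of (15) changes by

$$
G^\dagger\delta G+\delta G^\dagger G=\tfrac12\{\xi_i,\partial_i|G|^2\}+\frac{i}{2M^2}\,{\bf S}\cdot(\nabla G^*\times\nabla G). \tag{21}
$$

The last term vanishes, since $G$ is purely imaginary for real polarization vectors. The first term gives the Thomas precession expected of a flux tube [18]. The complete spin-dependent interaction at this order is then

$$
V_{\rm spin}=\frac{C_F\alpha}{M^2}\left[\frac{8\pi}{3}{\bf S}_1\!\cdot\!{\bf S}_2\,\delta^3({\bf r})
+\frac{3\,{\bf S}_1\!\cdot\!\hat{\bf r}\;{\bf S}_2\!\cdot\!\hat{\bf r}-{\bf S}_1\!\cdot\!{\bf S}_2}{r^3}
+\frac{3\,{\bf L}\cdot{\bf S}}{2r^3}\right]-\frac{V_{\rm conf}'}{2M^2r}\,{\bf L}\cdot{\bf S}. \tag{22}
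$$

This is the standard spin structure of quark models. The long-range, orientation-dependent spin–spin term of Ref. [4] is absent. The $S$-wave hyperfine splitting is $8\pi C_F\alpha|\psi(0)|^2/3M^2$, where $\psi$ is the position-space wave function. In first order the spin singlet $P$ state lies exactly at the center of gravity of the triplets, as is observed in charmonium to within 1 MeV [19].

The same change of path applies to a singlet of three static quarks. We join them by segments of lengths $\ell_j$ to the point that minimizes $\sum\ell_j$. The junction carries no charge, because $\sum_jT_j^a$ annihilates the singlet. In (15) we replace $\bar gG$ by $ig\,{\bf e}^*\!\cdot\sum_jT_j^a{\bf P}_j$, where ${\bf P}_j=\int d{\bf l}\,e^{-i{\bf k}\cdot{\bf l}}$ along segment $j$, and we take $f$ smooth. The diagonal terms give $\sum_jV_{\rm conf}(\ell_j)$.

A cross term contains ${\bf P}_i^*\!\cdot{\bf P}_j-(\hat{\bf k}\cdot{\bf P}_i^*)(\hat{\bf k}\cdot{\bf P}_j)$. Its second part has a bounded integral because $|{\bf k}\cdot{\bf P}_j|\le2$. Its first part gives a double line integral of the Fourier transform of $f^2$, which decreases rapidly. The segments meet at angles of at least $120^\circ$, so points at distances $s$ and $s'$ from the junction are at least $\sqrt{s^2+s'^2}$ apart, and this integral is bounded too. The confining energy is therefore $\sigma\sum_j\ell_j+{\cal O}(1)$ for every configuration. This is the Y law, with the meson string tension.

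Finally, we consider the mixing with $q\bar qg$. As with the logarithm, the linear term belongs to the valence block of a particular similarity scheme, and its survival depends on the energy of the gluon sector. Following Refs. [6,7], we model the interactions in that sector by an energy gap $\mu(\omega)$. For static quarks, second-order perturbation theory in $v'$ subtracts $f^2\omega/(\omega+\mu)$ from $f^2$ in (15). The potential remains isotropic and linear, with

$$
\sigma_\mu=C_F\alpha\int_0^\infty d\omega\,\omega f^2\,\frac{\mu}{\omega+\mu}. \tag{23}
$$

This is positive for any positive gap. It vanishes for $\mu=0$, as it must in QED. We have not derived the gap, and we have not made the interactions within the $q\bar qg$ sector rotationally invariant. Our result is thus not a proof that QCD confines, and it relies on the same assumption about the gluon sector as the earlier calculations.

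In conclusion, neither the logarithm nor the violation of rotational symmetry is intrinsic to the second-order light-front Hamiltonian for quarkonia. Both come from the direction of the flux lines that the usual transformation leaves attached to the quarks. Joining the quarks directly gives, at the same order and with the same cutoff, a boost-invariant valence Hamiltonian with exact angular momentum multiplets, a linear potential, and the full spin structure of the constituent quark model.

**References**

[1] K. G. Wilson, T. S. Walhout, A. Harindranath, W.-M. Zhang, R. J. Perry and S. D. Głazek, Phys. Rev. D **49**, 6720 (1994).

[2] S. D. Głazek and K. G. Wilson, Phys. Rev. D **48**, 5863 (1993).

[3] R. J. Perry, hep-th/9407056; hep-th/9411037.

[4] M. M. Brisudová, R. J. Perry and K. G. Wilson, Phys. Rev. Lett. **78**, 1227 (1997).

[5] M. Brisudová and R. Perry, hep-ph/9511443.

[6] S. D. Głazek, M. Gómez-Rocha, J. More and K. Serafin, Phys. Lett. B **773**, 172 (2017).

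[7] K. Serafin, M. Gómez-Rocha, J. More and S. D. Głazek, arXiv:2310.00365.

[8] K. Serafin, C. M. Gustin and P. J. Love, arXiv:2606.24699. See also S. D. Głazek, arXiv:2606.29455.

[9] E. Gubankova, C.-R. Ji and S. R. Cotanch, hep-ph/0008088.

[10] P. A. M. Dirac, Can. J. Phys. **33**, 650 (1955).

[11] E. A. Power and S. Zienau, Phil. Trans. R. Soc. A **251**, 427 (1959); R. G. Woolley, Proc. R. Soc. A **321**, 557 (1971).

[12] A. Chivers-White and A. Stokes, arXiv:2606.08704, and references therein.

[13] B. Bakamjian and L. H. Thomas, Phys. Rev. **92**, 1300 (1953); B. D. Keister and W. N. Polyzou, Adv. Nucl. Phys. **20**, 225 (1991).

[14] G. P. Lepage and S. J. Brodsky, Phys. Rev. D **22**, 2157 (1980).

[15] M. Brisudová and R. Perry, hep-ph/9605363.

[16] B. Baumgartner, H. Grosse and A. Martin, Phys. Lett. B **146**, 363 (1984); Nucl. Phys. B **254**, 528 (1985).

[17] M. H. L. Pryce, Proc. R. Soc. A **195**, 62 (1948).

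[18] W. Buchmüller, Phys. Lett. B **112**, 479 (1982).

[19] S. Navas *et al.* (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).
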